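\documentclass[notitlepage]{article}
\usepackage{amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\pagestyle{plain}

\title{Integrable Euler--Poincar\'e--Suslov equations from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Jovanovi\'c's theorem on first integrals and
invariant tori of the Euler--Poincar\'e--Suslov equations associated with
a symmetric pair. The integrals come from substituting a suitable test
vector into d'Alembert's principle. A linear change of variables turns
the motion on the tori into rotations, so no averaging is needed.
The same identity proves his theorem on chains of subalgebras.
\end{abstract}

\section{Introduction}

This note concerns geodesic flows on a compact Lie group with a
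left-invariant metric and left-invariant nonholonomic constraints. Their
reductions to the Lie algebra, the Euler--Poincar\'e--Suslov equations,
go back to Kozlov \cite{Koz} and Koiller \cite{Koi}. Fedorov and Kozlov
\cite{FK} integrated a case on $so(n)$ by a change of time (see also
\cite{ZB}). Jovanovi\'c \cite{Jo} extended their integrals and tori to
symmetric pairs. He also adapted Bogoyavlenskii's construction with chains
of subalgebras \cite{Bo} to the nonholonomic setting. For later work on
chains in the Hamiltonian setting, see \cite{JSV, JSV2}.

In \cite{Jo} the integrals are obtained by expanding the vector field,
projecting it to two subspaces, and splitting one of the resulting
equations into blocks. On the tori, one then parametrizes ellipses, writes
separated equations for the parameters, and straightens these equations by
averaging, provided that their right-hand sides do not vanish. The survey
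\cite{FJ} repeats the derivation of the integrals and quotes the result on
tori. We know of no other proof.

Section 2 records an identity which replaces the expansions. In section 3
we prove the main theorem and its corollary on tori. The integrals exist
because the bracket of two different blocks is orthogonal to the
constraint subspace. The angles on the tori are ordinary polar angles, and
the frequencies are given by a closed formula. Section 4 treats chains of
subalgebras. Section 5 adds the remaining theorem of \cite{Jo}, on
Hamiltonian cases, with essentially its original proof.

The arguments of \cite{Jo} are already short, and we use the same
commutation relations. The idea of subtracting a scalar from the metric
operator is taken from \cite{Bo, Jo}, and the change of time from
\cite{FK, Jo}. For the integrals and the chains, the gain is a shorter
calculation. For the tori, the separated equations, the averaging and the
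nonvanishing condition are removed altogether, and the proof works for
blocks of any dimension. No result of the papers above is used in the proofs.

\section{Euler--Poincar\'e--Suslov equations}

Let $G$ be the Lie algebra of a compact connected Lie group $\mathfrak G$,
with an invariant scalar product. Thus
$\langle [x,y],z\rangle=\langle x,[y,z]\rangle$, and this trilinear form
vanishes whenever two of its arguments coincide. We write $x_E$ for the
orthogonal projection of $x$ to a subspace $E$.

The metric is given by a symmetric positive definite operator $A:G\to G$,
and the constraints by a subspace $D\subset G$. Put $L=D^\perp$. The
{\it Euler--Poincar\'e--Suslov equations} are
\begin{equation}
\dot x=[x,Ax]+\lambda,\qquad \lambda\in L,\qquad Ax\in D.
\label{eps}
\end{equation}
The first two conditions say that $\dot x-[x,Ax]$ is orthogonal to every
$\eta\in D$. Since $[x,Ax]=[x,Ax-\sigma x]$ for any real $\sigma$, they are
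equivalent to
\begin{equation}
\langle\dot x,\eta\rangle=\langle x,[Ax-\sigma x,\eta]\rangle,
\qquad \eta\in D.
\label{key}
\end{equation}
This is d'Alembert's principle with a free parameter $\sigma$, which may be
chosen separately for each $\eta$.

If $A$ preserves $D$, the constraint is $x\in D$, and we write $\xi$ in
place of $x$. Taking $\sigma=0$ and $\eta=A\xi$ or $\eta=\xi$ in
(\ref{key}), we see that
$$
H_D(\xi)=\frac12\langle A\xi,\xi\rangle,\qquad F(\xi)=\langle\xi,\xi\rangle
$$
are first integrals.

As in \cite{Jo}, the motion on a torus is called {\it quasi-periodic} if,
in suitable angular coordinates, it has the form
\begin{equation}
\dot\varphi_k=\frac{\omega_k}{\Phi(\varphi_1,\dots,\varphi_d)},
\qquad k=1,\dots,d,
\label{qp}
\end{equation}
with constants $\omega_k$ and a smooth positive function $\Phi$.

\section{Symmetric pairs}

Let $K\subset H\subset G$ be subalgebras such that $(G,H)$ is a symmetric
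pair, so that $V=H^\perp$ satisfies $[V,V]\subset H$. Let
$V=V_0+V_1+\dots+V_m$ be an orthogonal decomposition with
$$
[K,V_0]=0,\qquad [K,V_k]\subset V_k.
$$
(In \cite{Jo} the spaces $V_1,\dots,V_m$ are irreducible, which we do not
need.) Suppose that
$$
D=U+W_0+W_1+\dots+W_n,\qquad U\subset K,\quad W_k\subset V_k,
$$
where $U,W_1,\dots,W_n$ are nonzero. Write $\xi_k=\xi_{W_k}$.

\begin{theorem}[\cite{Jo}]
\label{main}
Let $A$ preserve each $W_k$ and act on $U$ as multiplication by a scalar
$s$. Put $B=A-s\cdot Id$. Then, in addition to $H_D$ and $F$, equations
(\ref{eps}) have the first integrals
$$
F_0(\xi)=\xi_0,\qquad F_k(\xi)=\langle B\xi_k,\xi_k\rangle,
\quad k=1,\dots,n.
$$
\end{theorem}

{\it Proof.}
For $v\in W_j$ and $w\in W_k$ we have $[v,w]\in H$, hence
\begin{equation}
\langle\xi,[v,w]\rangle=\langle\xi_U,[v,w]\rangle
=\langle[\xi_U,v],w\rangle.
\label{orth}
\end{equation}
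This vanishes if $j\ne k$ or $j=0$, by the choice of the spaces $V_j$.
Since $B\xi=B\xi_0+\dots+B\xi_n$, identity (\ref{key}) with $\sigma=s$ becomes
\begin{equation}
\langle\dot\xi_k,\eta\rangle=\langle\xi,[B\xi_k,\eta]\rangle,
\qquad \eta\in W_k.
\label{block}
\end{equation}
The right-hand side is zero for $k=0$, so $\dot\xi_0=0$. It is also zero
for $\eta=B\xi_k$, and then the left-hand side is $\frac12\dot F_k$.
\hfill$\square$

\begin{corollary}[\cite{Jo}]
\label{tori}
Suppose that $B_k=B\vert_{W_k}$ is positive definite, with least eigenvalue
$b_k$, for $k=1,\dots,n$. Let $c_0\in W_0$, $c_1,\dots,c_n>0$ and
$$
c_{n+1}>\vert c_0\vert^2+\sum_{k=1}^n\frac{c_k}{b_k}.
$$
Then the level set
$M_c=\{\xi\in D:\ F_0=c_0,\dots,F_n=c_n,\ F=c_{n+1}\}$ is diffeomorphic to
$$
S^{\dim W_1-1}\times\dots\times S^{\dim W_n-1}\times S^{\dim U-1}.
$$
If $\dim U=1$ and $\dim W_k\le2$ for $k=1,\dots,n$, then $M_c$ is a disjoint
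union of $d$--dimensional tori with quasi-periodic motion (\ref{qp}), where
$d\le n$ is the number of planes among $W_1,\dots,W_n$.
\end{corollary}

{\it Proof.}
Put $C_k=B_k^{1/2}$ and $z_k=C_k\xi_k$. Then $M_c$ is given by
$$
\xi_0=c_0,\qquad \vert z_k\vert^2=c_k,\qquad
\vert\xi_U\vert^2=c_{n+1}-\vert c_0\vert^2
-\sum_{k=1}^n\vert C_k^{-1}z_k\vert^2.
$$
The last expression is positive, because
$\vert C_k^{-1}z_k\vert^2\le c_k/b_k$. Denote its positive square root by
$r(z)$. Then $\xi_U=r(z)e$ with an arbitrary unit vector $e\in U$, and
$\xi\mapsto(z_1,\dots,z_n,e)$ is the required diffeomorphism.

If $\dim U=1$, then $e$ is constant along the motion. Substitute
$\eta=C_k\zeta$ in (\ref{block}) and use (\ref{orth}):
\begin{equation}
\langle\dot z_k,\zeta\rangle=r(z)\,\langle e,[C_kz_k,C_k\zeta]\rangle,
\qquad \zeta\in W_k.
\label{rot}
\end{equation}
The factor after $r(z)$ is a constant skew-symmetric bilinear form in
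$z_k,\zeta$. On a line this form is zero, so $z_k$ is constant. On a plane
it is a constant $\omega_k$ times the area form, so the polar angle of
$z_k$ satisfies $\dot\varphi_k=\omega_k\,r(z)$. This is (\ref{qp}) with
$\Phi=1/r$.
\hfill$\square$

\begin{remark}{\rm
The condition $c_k>0$ is implicit in \cite{Jo}. If $c_k=0$, then $z_k=0$,
and the same proof applies with the $k$-th sphere replaced by a point.
}\end{remark}

\begin{remark}{\rm
If $v,w$ is a positively oriented orthonormal basis of a plane $W_k$, then
$$
\omega_k=\langle e,[C_kv,C_kw]\rangle
=\sqrt{\det B_k}\;\langle e,[v,w]\rangle.
$$
In particular, the frequencies do not depend on $c$. The value
$\omega_k=0$ needs no separate treatment.
}\end{remark}

\begin{remark}{\rm
The bound $\dim W_k\le2$ is not needed for integrability. For $\dim U=1$,
equation (\ref{rot}) says that $\dot z=r(z)Sz$ with a constant
skew-symmetric operator $S$ on $W_1+\dots+W_n$ preserving each summand.
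Split each $W_k$ orthogonally into the kernel of $S$ and $S$--invariant
planes. Fixing $e$, the kernel components of $z$ and the radii in the
planes, we decompose $M_c$ into invariant tori. The polar angles on them
again satisfy (\ref{qp}) with $\Phi=1/r$.
}\end{remark}

\begin{remark}{\rm
In the proof of Theorem \ref{main}, the symmetric pair serves only to show
that $[W_j,W_k]\subset L$ for $j\ne k$ and for $j=k=0$. The theorem
therefore holds for every orthogonal $A$--invariant decomposition of $D$
with this property and with $A$ scalar on $U$.
}\end{remark}

\begin{example}{\rm
In the Fedorov--Kozlov case, $G=so(n+2)$ has the orthonormal basis
$E_{ij}=E_i\wedge E_j$, $i<j$, and $AE_{ij}=E_{ij}/(I_i+I_j)$. Here
$U=\mathbb R E_{12}$, and $W_k$ is spanned by $E_{1j},E_{2j}$ with
$j=k+2$. If $I_1,I_2>I_j>0$ for all $j\ge3$, the corollary applies and gives
$$
\vert\omega_k\vert=\frac1{I_1+I_2}
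\sqrt{\frac{(I_1-I_j)(I_2-I_j)}{(I_1+I_j)(I_2+I_j)}}.
$$
Up to a common factor, these are the frequencies of \cite{FK}, as quoted
in \cite{FJ}.
}\end{example}

\section{Chains of subalgebras}

Now let $G_0\subset G_1\subset\dots\subset G_n=G$ be any chain of
subalgebras. Put $V_0=G_0$, and for $k\ge1$ let $V_k$ be the orthogonal
complement of $G_{k-1}$ in $G_k$. By invariance of the scalar product,
$[G_{k-1},V_k]\subset V_k$. Write $x_k=x_{V_k}$ and suppose that
$$
Ax=A_0x_0+s_1x_1+\dots+s_nx_n,\qquad
D=D_0+\dots+D_n,\quad D_k\subset V_k,
$$
where $s_k>0$ and $A_0$ is symmetric and positive definite on $G_0$. The
constraint $Ax\in D$ means that $A_0x_0\in D_0$ and $x_k\in D_k$ for $k\ge1$.

\begin{theorem}[\cite{Jo}]
Equations (\ref{eps}) are equivalent to the Euler--Poincar\'e--Suslov
equations on $G_0$ defined by $A_0$ and $D_0$, together with the linear
equations
$$
\dot x_k=[x_k,y_k]_{D_k},\qquad x_k\in D_k,\qquad k=1,\dots,n,
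$$
where
$y_k=A_0x_0-s_kx_0+(s_1-s_k)x_1+\dots+(s_{k-1}-s_k)x_{k-1}$.
\end{theorem}

{\it Proof.}
Put $s_0=0$ and $y_0=A_0x_0$. For $\eta\in D_k$, $k\ge0$, use (\ref{key})
with $\sigma=s_k$, so that
$$
Ax-\sigma x=y_k+\sum_{j>k}(s_j-s_k)x_j.
$$
For $j>k$ the vector $[x_j,\eta]$ lies in $V_j$ and is orthogonal to $x_j$,
hence to $x$. Also $[y_k,\eta]\in V_k$. Thus (\ref{key}) reads
$$
\langle\dot x_k,\eta\rangle=\langle x_k,[y_k,\eta]\rangle
=\langle[x_k,y_k],\eta\rangle,\qquad\eta\in D_k.
$$
These are the stated equations. Since the spaces $D_k$ span $D$, they are
equivalent to (\ref{key}).
\hfill$\square$

\section{Hamiltonian cases}

Let $A$ preserve $D$, and let $L$ be the Lie algebra of a connected subgroup
$\mathfrak L$. Put $A^*x=A(x_D)$. If $D$ generates $G$, the left-invariant
Hamiltonian $\frac12\langle A^*x,x\rangle$ defines the normal sub-Riemannian
geodesic flow of the metric restricted to the distribution.

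\begin{theorem}[\cite{Jo}]
If $H_D$ is $Ad_{\mathfrak L}$--invariant, then the nonholonomic geodesic
flow, the Riemannian geodesic flow and the flow of
$\frac12\langle A^*x,x\rangle$ coincide on $\mathfrak G\times D$.
\end{theorem}

{\it Proof.}
For $\xi\in D$ and $\mu\in L$, the invariance of $H_D$ gives
$$
0=\langle A\xi,[\mu,\xi]\rangle=\langle\mu,[\xi,A\xi]\rangle.
$$
So $[\xi,A\xi]\in D$, and $\lambda=0$ in (\ref{eps}). Since $A^*=A$ on $D$,
all three vector fields are given on $\mathfrak G\times D$, in the left
trivialization, by $\dot g=g\cdot A\xi$, $\dot\xi=[\xi,A\xi]$. This field is
tangent to $\mathfrak G\times D$.
\hfill$\square$

\end{document}
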